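\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}

\title{Branches and Stability of Periodic Solutions to Monotone Feedback Loops with Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the periodic solutions of a unidirectional monotone feedback loop, of any length and with any nonlinearities, form no isolas as the delay varies.
Solutions belonging to different delays have disjoint phase curves, and every branch is a $C^1$ curve parametrized by amplitude.
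A periodic solution is hyperbolic exactly when the delay has nonzero derivative along its branch, and for a slowly oscillating periodic solution (SOPS) the sign of this derivative decides stability.
For Hutchinson's equation with a gamma-distributed delay, the Goodwin oscillator and the repressilator, it follows that all periodic solutions come from a single Hopf branch.
For dissipative negative feedback loops, an oscillation present at one delay implies a larger one at every longer delay.
The proofs use no computer. They rest on integrating a zero count over all relative phases of two solutions.
This extends one of the two halves of Jones' conjecture from scalar equations to systems.
\end{abstract}

\begin{center}
{\bf \small Key words.}
{\small Jones' Conjecture $\cdot$ Delay Differential Equations $\cdot$ Monotone Cyclic Feedback Systems \\ Isolas $\cdot$ Floquet Multipliers}
\end{center}

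\section{Introduction}

After a logarithmic substitution and a rescaling of time, Wright's equation \cite{Wright} reads
\begin{equation}
\dot x(t) = -\big(e^{x(t-\tau)}-1\big).
\label{eq:Wright}
\end{equation}
Jones \cite{Jones} conjectured that it has exactly one slowly oscillating periodic solution (SOPS) for each $\tau>\pi/2$.
Lessard \cite{Lessard} separated this into two assertions:
\begin{enumerate}
\item[(1)] the branch of SOPS born at the Hopf bifurcation has no folds;
\item[(2)] there are no SOPS off this branch, and in particular no isolas.
\end{enumerate}
Xie \cite{Xie} obtained uniqueness for $\tau\ge5.67$ by proving that all SOPS are stable.
Jaquette, Lessard and Mischaikow \cite{JLM} carried this method down to $\tau=1.9$ with a computer. Together with \cite{Lessard,BergJaquette} this settled (1), and it left (2) open for $\tau<1.9$.
Jaquette \cite{Jaquette} closed the gap, again by computer.
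More recently L\'opez-Nieto \cite{LN25} found a structural explanation for the absence of isolas: in a scalar equation with monotone feedback, periodic orbits with different delays have nested planar projections.

Equation \eqref{eq:Wright} is the shortest of the feedback loops
\begin{equation}
\dot x_i(t) = f_i\big(x_i(t),x_{i-1}(t)\big), \quad 1\le i\le n, \qquad x_0(t) := x_n(t-\tau).
\label{eq:Loop}
\end{equation}
We assume throughout that $f_i\in C^2(\R^2)$, that $\partial_2 f_i>0$ for $i\ge2$, and that $\delta\,\partial_2 f_1>0$, where $\delta=\pm1$ is the sign of the feedback.
Any loop with $\partial_2f_i\ne0$ and a delay in each link takes this form after sign changes and time shifts of the variables.
The class contains the Goodwin oscillator, the repressilator, rings of neurons, and scalar equations with gamma-distributed delay.
At a fixed delay it obeys the Poincar\'e--Bendixson theorem of Mallet-Paret and Smith \cite{MPSmith} and Mallet-Paret and Sell \cite{MPS1,MPS2}, and periodic solutions are known to exist under instability conditions \cite{Enciso,ILW}.
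These results do not say how the periodic solutions at different delays fit together. We answer that question for every $n$.

\begin{definition}
A \emph{cycle} is a pair $(x,\tau)$, where $\tau\in\R$ and $x$ is a nonconstant periodic solution of \eqref{eq:Loop}.
Its minimal period is denoted by $T$, its \emph{amplitude} is $r=\max x_n$, and its \emph{phase curves} are $\Gamma_i=\{(x_i(t),\dot x_i(t)):t\in\R\}$.
Its \emph{lap number} is
\[
J=\#\{\text{zeros of $\dot x_n$ in $(t-\tau,t)$}\}+\#\{\text{sign changes in $\delta\dot x_0(t),\dot x_1(t),\dots,\dot x_n(t)$}\},
\]
evaluated at any $t$ where none of these $n+1$ numbers vanishes. If $\tau<0$, the zeros in $(t,t-\tau)$ are counted negatively.
A cycle is \emph{slow} if $J=1$, and it is a \emph{SOPS} if in addition $\tau>0$.
\end{definition}

For \eqref{eq:Wright} this is the usual notion of a SOPS.
Negative delays are allowed because $(x,\tau+kT)$ is a cycle for every $k\in\Z$ whenever $(x,\tau)$ is.
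We translate time so that $x_n(0)=r$, and we identify a cycle with the point $(x(T\,\cdot),T,\tau)$ of $C^1(\R/\Z,\R^n)\times\R^2$.
A \emph{branch} is a connected component of the set of cycles, and an \emph{isola} is a compact branch.
For $\tau>0$, a cycle is \emph{hyperbolic} if the trivial Floquet multiplier is algebraically simple and is the only one on the unit circle.
It is \emph{stable} if all other multipliers lie inside the circle, and \emph{unstable} if one lies outside.

\begin{theorem}
\label{thm:Main}
The following hold for \eqref{eq:Loop}.
\begin{enumerate}
\item[(a)] If the $i$-th phase curves of two cycles meet, for some $i$, then the two solutions are translates of each other and their delays differ by a multiple of the period.
\item[(b)] Every branch is a $C^1$ curve $r\mapsto(x^r,T(r),\tau(r))$, parametrized by the amplitude on an open interval $(r_-,r_+)$. In particular there are no isolas. Along a branch $J$ is constant and the range of every $x_i^r$ strictly expands.
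\item[(c)] If $\tau(r)>0$, then $x^r$ is hyperbolic if and only if $\tau'(r)\neq0$. A SOPS is stable if $\tau'(r)>0$ and unstable if $\tau'(r)<0$.
\item[(d)] For almost every $\tau>0$, all nonconstant periodic solutions are hyperbolic.
\end{enumerate}
\end{theorem}

More can be said for the standard negative feedback loops
\begin{equation}
\dot x_i=-\mu_ix_i+h_i(x_{i-1}),\qquad \mu_i\ge0,\quad h_i(0)=0,\quad h_1'<0,\quad h_2',\dots,h_n'>0.
\label{eq:Standard}
\end{equation}
When all $\mu_i$ are positive, we write $\phi=(h_n/\mu_n)\circ\dots\circ(h_1/\mu_1)$.

\begin{theorem}
\label{thm:Single}
Suppose that \eqref{eq:Standard} satisfies one of the following conditions.
\begin{enumerate}
\item[(W)] Some $\mu_i$ is zero.
\item[(G)] All $\mu_i$ are positive, $\phi'(0)<-1$, and $\{r>0:\phi(\phi(r))>r\}$ is an interval.
\end{enumerate}
Then the slow cycles form a single branch, which emerges from the equilibrium in a Hopf bifurcation.
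Every nonconstant periodic solution, at any delay $\tau$, is a translate of $x^r$ for exactly one $r$ on this branch, and $\tau=\tau(r)+kT(r)$ for some $k\in\Z$.
\end{theorem}

\begin{theorem}
\label{thm:Threshold}
Suppose that in \eqref{eq:Standard} all $\mu_i$ are positive and some $h_i$ is bounded.
If there is a nonconstant periodic solution at a delay $\tau_0\ge0$, then at every $\tau>\tau_0$ there is a SOPS whose phase curves enclose those of that solution.
Moreover, there is $\tau_*\in[0,\infty]$ such that the equilibrium is globally asymptotically stable for $0<\tau<\tau_*$, and a SOPS exists for every $\tau>\tau_*$.
\end{theorem}

Theorem \ref{thm:Single} is assertion (2) for loops of arbitrary length.
We do not prove assertion (1), which is false in this generality \cite{Nussbaum}.
Thus we obtain no unconditional uniqueness theorem. The results reduce uniqueness to the monotonicity of the one function $\tau(r)$.

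For $n=1$ we claim no novelty: the nesting of orbits and the resulting description of the branches are due to L\'opez-Nieto \cite{LN25}, who also related stability to the slope of a period map for symmetric scalar equations \cite{LN20}.
The comparison of phase curves goes back to Kaplan and Yorke \cite{KY}, and Theorem \ref{thm:Main} resembles Duff's theory of rotated vector fields in the plane \cite{Duff}.
Our counting argument builds on the discrete Lyapunov functional of \cite{MPS1}.
Averaged intersection numbers have been used in another setting, that of driven elastic chains, by Slijep\v{c}evi\'c \cite{Slij}.

The obstacle is that the difference of two solutions with different delays does not solve a linear delay equation, so its number of sign changes need not decrease.
We count its zeros for all relative phases at once, and integrate over the phase.
No stage of the loop can increase this integral, while the two delays merely shift the phase and leave it unchanged.
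Hence no stage decreases it either, and this rules out double zeros.
Section \ref{sec:Counting} carries this out and proves the nesting.
Section \ref{sec:Branches} develops an infinitesimal version, a real-valued Lyapunov functional, and uses it to construct the branches.
In Section \ref{sec:Floquet} the same functional locates the Floquet multipliers, and in Section \ref{sec:Hopf} we follow the branches of \eqref{eq:Standard} to their upper end.
The theorems are assembled in Section \ref{sec:Discussion}, where we also give examples and describe the limits of the method.
Routine points of measure theory are collected in Appendix \ref{sec:Appendix}.

\section{A Counting Approach}
\label{sec:Counting}

We first remove the delay by unrolling the loop. For a cycle $(x,\tau)$ define
\[
X_{i+kn}(t):=\delta^k x_i(t+k\tau),\qquad 1\le i\le n,\quad k\in\Z .
\]
Then $X_0=\delta x_0$ and $\dot X_j=F_j(X_j,X_{j-1})$ for all $j\in\Z$, where $F_{j+2n}=F_j$ and $\partial_2F_j>0$.
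The functions $F_j$ do not depend on $\tau$.
Consequently the derivative $U_j:=\dot X_j$, and also the difference of any two unrolled cycles, solves a linear chain
\begin{equation}
\dot D_j=\alpha_j(t)D_j+\beta_j(t)D_{j-1},\qquad \beta_j>0,
\label{eq:Chain}
\end{equation}
with continuous coefficients that are bounded uniformly in $j$ and $t$.
By Gronwall's inequality, a solution that is bounded uniformly in $j$ on compact time intervals, and whose entries all vanish at one time, is identically zero.

\begin{theorem}[See {\cite[Theorem 7.1]{MPS2}}]
\label{thm:Simple}
In one minimal period of a cycle, each $\dot x_i$ has exactly two zeros, and it changes sign at both.
\end{theorem}

The cited result concerns positive delays. It applies to every cycle after a multiple of $T$ is added to $\tau$, and to every component because time shifts move the delay to any link of the loop.

For a solution of \eqref{eq:Chain}, let $N_j(a,b)$ be the number of zeros of $D_j$ in $(a,b)$.
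Put $s_j(t)=1$ if $D_j(t)D_{j-1}(t)<0$, and $s_j(t)=0$ otherwise.
A \emph{collision} at stage $j$ is a zero of $D_{j-1}$ across which $s_j$ jumps from $1$ to $0$. Let $C_j(a,b)$ be the number of these in $(a,b)$.

\begin{lemma}
\label{lem:Count}
Suppose that $D_{j-1}$ and $D_j$ do not vanish at $a$ or $b$ and have no common zero in $(a,b)$. Suppose also that $D_{j-1}$ has finitely many zeros in $(a,b)$, and changes sign at each. Then
\begin{equation}
N_{j-1}(a,b)-N_j(a,b)=2C_j(a,b)+s_j(b)-s_j(a).
\label{eq:Count}
\end{equation}
\end{lemma}

\begin{proof}
At a zero of $D_j$ we have $\dot D_j=\beta_jD_{j-1}\neq0$, so $s_j$ jumps from $1$ to $0$.
Among the zeros of $D_{j-1}$, there are $C_j$ at which $s_j$ jumps down and $N_{j-1}-C_j$ at which it jumps up.
Adding all jumps gives \eqref{eq:Count}.
\end{proof}

\begin{lemma}
\label{lem:U}
For every cycle the following hold.
\begin{enumerate}
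\item[(i)] The sum $|U_j|+|U_{j-1}|$ is bounded below by a positive constant, and the zeros of $U_j$ are simple.
\item[(ii)] The solution $U$ has no collisions, and $U_{j-1}U_{j+1}<0$ at the zeros of $U_j$.
\item[(iii)] The lap number does not depend on $t$, satisfies $(-1)^J=\delta$, and increases by $2$ when $T$ is added to $\tau$. Furthermore
\begin{equation}
JT=2\tau+\sum_{j=1}^n\big|\{t\in[0,T]:U_jU_{j-1}<0\}\big|.
\label{eq:LapU}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
At a common zero of $U_j$ and $U_{j-1}$ the latter changes sign. Variation of constants then shows that $U_j$ does not, contrary to Theorem \ref{thm:Simple}. This gives (i), by periodicity.

Over one period, \eqref{eq:Count} gives $C_j=0$. So just after a zero of $U_j$ we have $s_{j+1}=1$, while $U_j$ has the sign of $U_{j-1}$. This is (ii).

Summing \eqref{eq:Count} over $1\le j\le n$ and using $N_0(a,b)=N_n(a-\tau,b-\tau)$ shows that $J$ is independent of $t$.
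Its parity follows from $U_0(t)=\delta U_n(t-\tau)$, and each period contains two zeros of $U_n$.
Integrating the definition of $J$ over a period gives \eqref{eq:LapU}.
\end{proof}

We now consider families $D_j(t,\eta)$ of solutions that depend on a real parameter $\eta$. The coefficients may depend on $\eta$ as well.
Call $\eta$ \emph{regular} if all zeros of all $D_j(\cdot,\eta)$ are simple. Then no two consecutive entries have a common zero, and Lemma \ref{lem:Count} applies.
In the families used below, almost every $\eta$ is regular (Appendix \ref{sec:Appendix}).

\begin{lemma}
\label{lem:Drop}
Let $D_j(t,\eta)$, $j\in\Z$, be a continuous family of solutions on $\R$. Suppose that almost every $\eta$ is regular and has no collisions.
If $D_j(t_0,\eta_0)=D_{j-1}(t_0,\eta_0)=0$, then $D_l(t_0,\eta_0)=0$ either for all $l\le j$ or for all $l\ge j$.
\end{lemma}

\begin{proof}
Otherwise there are indices $p<j-1$ and $q>j$ such that $D_p$ and $D_q$ are nonzero at $(t_0,\eta_0)$, while all entries between them vanish there.
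By induction on $l$,
\[
D_l(t_0+\epsilon,\eta_0)=(c_l+o(1))\,\epsilon^{\,l-p}D_p(t_0,\eta_0),\qquad c_l>0,\quad p\le l<q .
\]
Hence for small $\epsilon>0$ the sum $s_{p+1}+\dots+s_q$ is at least $q-p-1\ge2$ at $t_0-\epsilon$, and at most $1$ at $t_0+\epsilon$. Moreover $D_p$ and $D_q$ have no zeros between these times.
The same is true for all $\eta$ near $\eta_0$.
Choose such an $\eta$ that is regular and has no collisions. Summing \eqref{eq:Count} from $p+1$ to $q$ shows that the two values of the sum are equal, a contradiction.
\end{proof}

\begin{proposition}
\label{prop:Nesting}
Let $(x,\tau)$ and $(\tilde x,\tilde\tau)$ be cycles whose $i$-th phase curves meet. Then $\tilde x$ is a translate of $x$, and $\tilde\tau-\tau\in T\Z$.
\end{proposition}

\begin{proof}
Let $T$ and $\tilde T$ be the minimal periods, and put $D_j(t,\eta):=\tilde X_j(t+\eta)-X_j(t)$.
This family is $\tilde T$-periodic in $\eta$ and satisfies
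\begin{equation}
D_j(t+T,\eta)=D_j(t,\eta+T),\qquad D_{j+n}(t,\eta)=\delta D_j(t+\tau,\eta+\tilde\tau-\tau).
\label{eq:Torus}
\end{equation}
Define
\[
\nu_j:=\int_0^{\tilde T}N_j(a,a+T;\eta)\,d\eta .
\]
This is finite (Appendix \ref{sec:Appendix}).
By the first identity in \eqref{eq:Torus} it does not depend on $a$, and then the second gives $\nu_{j+n}=\nu_j$.
The first identity also shows that $s_j(a+T,\cdot)$ and $s_j(a,\cdot)$ have the same integral over $[0,\tilde T]$.
Integrating \eqref{eq:Count} therefore yields
\[
\nu_{j-1}-\nu_j=2\int_0^{\tilde T}C_j(a,a+T;\eta)\,d\eta\ \ge\ 0 .
\]
A monotone periodic sequence is constant. So almost every $\eta$ has no collisions.

Since the phase curves meet, there is a point $(t_0,\eta_0)$ at which $D_i=\dot D_i=0$, and hence $D_{i-1}=0$.
By Lemma \ref{lem:Drop}, the numbers $D_l(t_0,\eta_0)$ vanish for all $l$ in a half-line.
For $1\le m\le n$ the sequence
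\[
k\mapsto\delta^kD_{m+kn}(t_0,\eta_0)=\tilde x_m(t_0+\eta_0+k\tilde\tau)-x_m(t_0+k\tau)
\]
is almost periodic. As it vanishes on a half-line, it vanishes identically.
Thus all entries are zero at $t_0$, and $D(\cdot,\eta_0)\equiv0$.
This says that $\tilde x(\cdot+\eta_0)=x$ and that $x_n(\cdot-\tilde\tau)=x_n(\cdot-\tau)$.
By Theorem \ref{thm:Simple}, the minimal period of $x_n$ is $T$.
\end{proof}

\section{Branches of Periodic Solutions}
\label{sec:Branches}

Fix a cycle with $\tau>0$ and write $u=\dot x$.
Differentiating \eqref{eq:Loop} along a family of solutions in which the delay changes at the rate $\sigma$ leads to
\begin{equation}
\dot d_i=\partial_1f_i\,d_i+\partial_2f_i\,d_{i-1},\qquad d_0(t):=d_n(t-\tau)-\sigma u_n(t-\tau),
\label{eq:Variation}
\end{equation}
with coefficients evaluated along $x$.
For $\sigma=0$ this is the usual variational equation.
Call a time $t$ \emph{admissible} if none of $U_0(t),\dots,U_n(t)$ is zero.
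A \emph{$\sigma$-variation} is a solution of \eqref{eq:Variation} that either is \emph{entire}, meaning defined on all of $\R$, or starts at an admissible time from $C^2$ initial data.

To a $\sigma$-variation we attach the family
\[
D_0(t,\eta):=\delta\big(d_0(t)+\eta u_0(t)\big),\qquad D_i(t,\eta):=d_i(t)+\eta u_i(t),\quad 1\le i\le n.
\]
It solves the same chain \eqref{eq:Chain} as $U$, and the identity
\begin{equation}
D_{j+n}(t,\eta)=\delta D_j(t+\tau,\eta+\sigma)
\label{eq:Twist}
\end{equation}
holds for $j=0$. If $d$ is entire, we use \eqref{eq:Twist} to define $D_j$ for all $j\in\Z$.
For admissible $t$ set
\begin{equation}
\cV(t):=\int_\R\Big(N_n(t-\tau,t;\eta)+\sum_{j=1}^ns_j(t,\eta)-J\Big)\,d\eta .
\label{eq:V}
\end{equation}
For large $|\eta|$ each count in \eqref{eq:V} equals the corresponding count for $U$. So the integrand has compact support, and it is integrable (Appendix \ref{sec:Appendix}).

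\begin{lemma}
\label{lem:Monotone}
For admissible times $a<b$,
\[
\cV(a)-\cV(b)=2\int_\R\sum_{j=1}^nC_j(a,b;\eta)\,d\eta\ \ge\ 0 .
\]
\end{lemma}

\begin{proof}
Sum \eqref{eq:Count} over $1\le j\le n$ and use \eqref{eq:Twist}. For almost every $\eta$ this gives
\[
N_n(a-\tau,b-\tau;\eta-\sigma)-N_n(a,b;\eta)=2\sum_jC_j(a,b;\eta)+\sum_j\big(s_j(b,\eta)-s_j(a,\eta)\big).
\]
The function $N_n(a-\tau,b-\tau;\cdot)$ is locally integrable and has the same constant value near $+\infty$ and $-\infty$.
Replacing $\eta-\sigma$ by $\eta$ therefore does not change the integral of the left side.
After this replacement the left side is $N_n(a-\tau,a;\eta)-N_n(b-\tau,b;\eta)$, and integration gives the claim.
\end{proof}

The functional can be evaluated explicitly when certain Wronskians have one sign. Put
\[
W_j:=D_jU_{j-1}-D_{j-1}U_j,\qquad w:=d_n\dot u_n-\dot d_nu_n .
\]
These do not depend on $\eta$, and $w=\beta_nW_n$ wherever \eqref{eq:Variation} holds.
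We say that $d$ has \emph{orientation} $\varepsilon=\pm1$ at time $t$ if $W_1(t),\dots,W_n(t)$ have the sign $\varepsilon$, and $w$ has the sign $\varepsilon$ throughout $[t-\tau,t]$.
At a zero of $U_j$, Lemma \ref{lem:U} gives $W_jW_{j+1}=-D_j^2U_{j-1}U_{j+1}\ge0$.
Hence \emph{an entire variation whose Wronskians $W_j$ never vanish has one and the same orientation at all times.}

\begin{lemma}
\label{lem:Value}
If a $\sigma$-variation has orientation $\varepsilon$ at an admissible time $t$, then $\cV(t)=\varepsilon\sigma$.
\end{lemma}

\begin{proof}
Let $\rho_j:=-D_j(\cdot,0)/U_j$, so that $D_j=U_j\,(\eta-\rho_j)$ and $\rho_{j-1}-\rho_j=W_j/(U_jU_{j-1})$.
The function $s_j(t,\cdot)$ differs from its value at infinity exactly between $\rho_j(t)$ and $\rho_{j-1}(t)$. There the difference is the sign of $U_jU_{j-1}$.
Its contribution to \eqref{eq:V} is thus
\[
\frac{|W_j|}{U_jU_{j-1}}=\varepsilon\big(\rho_{j-1}(t)-\rho_j(t)\big).
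\]
On $[t-\tau,t]$ we have $\dot\rho_n=w/u_n^2$. So $\varepsilon\rho_n$ is increasing, except that it passes from $+\infty$ to $-\infty$ at each zero of $u_n$.
Counting the solutions of $\rho_n=\eta$, we find that $N_n$ contributes $\varepsilon(\rho_n(t)-\rho_n(t-\tau))$.
The total is $\varepsilon(\rho_0(t)-\rho_n(t-\tau))$, which equals $\varepsilon\sigma$ by \eqref{eq:Variation}.
\end{proof}

\begin{lemma}
\label{lem:Tangent}
Let $d$ be an entire $\sigma$-variation with $d(t+L)=d(t)-cu(t)$, where $c\in\R$ and $L$ is a positive multiple of $T$.
If some $W_j$ has a zero, then $d$ is a constant multiple of $u$, and $c=\sigma=0$.
\end{lemma}

\begin{proof}
We have $D_j(t+L,\eta)=D_j(t,\eta-c)$, so $\cV$ is $L$-periodic.
By Lemma \ref{lem:Monotone} and \eqref{eq:Twist}, almost every $\eta$ has no collisions at any stage.
Suppose $W_j(t_0)=0$. As $(U_j,U_{j-1})\neq(0,0)$, there is $\eta_0$ with $D_j(t_0,\eta_0)=D_{j-1}(t_0,\eta_0)=0$.
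By Lemma \ref{lem:Drop}, $D_l(t_0,\eta_0)=0$ for all $l$ in a half-line.

Write $d(t)=e(t)-(c/L)\,t\,u(t)$ with $e$ periodic, and put $\kappa=\sigma-c\tau/L$. For $1\le i\le n$,
\[
\delta^kD_{i+kn}(t,\eta_0)=e_i(t+k\tau)+\big(\eta_0-ct/L+k\kappa\big)\,u_i(t+k\tau).
\]
If $\kappa\ne0$, then Lemma \ref{lem:U}(i) prevents two consecutive entries from vanishing at $t_0$ when $|k|$ is large.
So $\kappa=0$. The right side is then almost periodic in $k$, and all entries vanish at $t_0$.
They are also bounded uniformly in $k$ on compact time intervals, so $D(\cdot,\eta_0)\equiv0$.
Thus $d=-\eta_0u$, which forces $c=0$ and then $\sigma=0$.
\end{proof}

\begin{proposition}
\label{prop:Branch}
Every branch is a $C^1$ curve parametrized by the amplitude on an open interval. Along it $J$ is constant, and for every $j$ the maximum of $X_j$ strictly increases and the minimum strictly decreases.
If $\tau(r)>0$, then $g:=\partial_rx^r$ is a $\tau'(r)$-variation of orientation $-1$, with $g_n(0)=1$ and $g(t+T)=g(t)-T'(r)u(t)$.
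\end{proposition}

\begin{proof}
Write $x(t)=\xi(t/T)$, $\tau=\theta T$ and $\xi_0=\xi_n(\cdot-\theta)$. The map
\[
\Phi(\xi,T,\theta):=\Big(\big(\xi_i'-Tf_i(\xi_i,\xi_{i-1})\big)_{1\le i\le n},\ \xi_n(0),\ \xi_n'(0)\Big)
\]
is $C^1$ from $C^1(\R/\Z,\R^n)\times\R^2$ to $C^0(\R/\Z,\R^n)\times\R^2$.
Its derivative is Fredholm of index zero, being a compact perturbation of $(\zeta,c,\vartheta)\mapsto(\zeta',0,0)$.
Cycles satisfy $\Phi=(0,r,0)$.
Since $\Phi$ is $1$-periodic in $\theta$, we may assume $\tau>0$.

Suppose that the first component of $D\Phi$, taken at a cycle, annihilates $(\zeta,c,\vartheta)$. Substitution shows that
\[
d(t):=\zeta(t/T)-(c/T)\,t\,u(t)
\]
is a $\sigma$-variation with $\sigma=\theta c+T\vartheta$ and $d(t+T)=d(t)-cu(t)$.
If the other two components also vanish, then $d_n(0)=\dot d_n(0)=0$, because $u_n(0)=0$.
Then $W_n(0)=0$, and Lemma \ref{lem:Tangent} gives $d\in\R u$ and $c=\sigma=0$.
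As $\dot u_n(0)\neq0$, in fact $d=0$, and so $(\zeta,c,\vartheta)=0$.
Hence $D\Phi$ is an isomorphism.

By the inverse function theorem, the solutions of $\Phi=(0,r,0)$ near our cycle form a $C^1$ curve parametrized by $r$.
The equation makes $\xi$ continuous in $C^2$ along this curve.
So $\xi_n$ keeps exactly two critical points, its maximum stays at $0$, and the period stays minimal.
The set of cycles is therefore a one-dimensional manifold on which $r$ is a local coordinate.
On a connected one-dimensional manifold such a function is injective and has an open interval as its image.
The lap number is locally constant because the zeros of each $U_j$ are simple.

The computation above also shows that $g$ is a $\tau'(r)$-variation with $g(t+T)=g(t)-T'(r)u(t)$, and clearly $g_n(0)=1$.
At a maximum of $X_j$ we have $\beta_jU_{j-1}=\dot U_j<0$. In particular $W_n(0)=U_{n-1}(0)<0$.
By Lemma \ref{lem:Tangent} no Wronskian of $g$ vanishes, so its orientation is $-1$.
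At an extremum of $X_j$ we get $\partial_rX_j=W_j/U_{j-1}$, which is positive at a maximum and negative at a minimum.
\end{proof}

\begin{lemma}
\label{lem:End}
If the solutions on a branch stay uniformly bounded as $r\uparrow r_+$, then $T(r)\to\infty$.
\end{lemma}

\begin{proof}
Otherwise $T(r_m)$ is bounded for some sequence $r_m\uparrow r_+$.
The profiles $\xi^m$ are then bounded in $C^2$. For a subsequence and suitable integers $k_m$, the points $(\xi^m,T(r_m),\theta(r_m)-k_m)$ converge to a solution $(\xi,T,\theta)$ of $\Phi=(0,r_+,0)$.
Since the ranges expand, $\xi_n$ is not constant, and so $T>0$.
It consists of two monotone pieces, so its minimal period is $1$.
The limit is thus a cycle, and the local curve through it contains the above points for large $m$.
Adding $k_m$ to $\theta$ along this curve continues our branch past $r_+$, which is impossible.
\end{proof}

\section{Locating the Floquet Multipliers}
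\label{sec:Floquet}

Fix a cycle $x=x^r$ with $\tau>0$, and let $g$ be as in Proposition \ref{prop:Branch}.
For $\varrho>0$, let $\cG_\varrho$ be the real space of entire solutions of the variational equation that belongs to the Floquet multipliers of modulus $\varrho$, generalized eigenfunctions included.
We use the following consequence of the discrete Lyapunov functional of Mallet-Paret and Sell, whose value on $u$ is the lap number.

\begin{theorem}[See {\cite[Theorem 3.1 and Proposition 2.3]{MPS1}}]
\label{thm:MPS}
To each modulus $\varrho$ of a nonzero Floquet multiplier there corresponds an integer $J(\varrho)\ge0$, which is odd if $\delta=-1$. It is nonincreasing in $\varrho$, and $J(1)=J$.
For every integer $m$, the space $\cH_m:=\bigoplus_{J(\varrho)=m}\cG_\varrho$ has dimension at most two.
If $v\in\cH_m$ is nonzero, then no two consecutive entries of $v_0(t),\dots,v_n(t)$ vanish at the same time.
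\end{theorem}

\begin{proposition}
\label{prop:Hyperbolic}
The cycle is hyperbolic if and only if $\tau'(r)\ne0$.
\end{proposition}

\begin{proof}
If $\tau'(r)=0$, then $g\in\cG_1$. It is independent of $u$ because $g_n(0)=1$, so the cycle is not hyperbolic.

Conversely, suppose that the cycle is not hyperbolic. Then $\cG_1$ has dimension two and contains $u$, so its second multiplier is $1$ or $-1$.
Hence it contains a solution $v\notin\R u$ for which either $v(t+T)=-v(t)$ or $v(t+T)=v(t)-cu(t)$.
In the first case the Wronskians of $v$ change sign, contrary to Lemma \ref{lem:Tangent} with $L=2T$.

In the second case, $d=v-v_n(0)g$ is a $\sigma$-variation with $\sigma=-v_n(0)\tau'(r)$.
As $d_n(0)=u_n(0)=0$, its Wronskian $W_n$ vanishes at $0$.
Lemma \ref{lem:Tangent} gives $d\in\R u$ and $\sigma=0$.
Since $v\notin\R u$, we have $v_n(0)\ne0$, and therefore $\tau'(r)=0$.
\end{proof}

\begin{proposition}
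\label{prop:Stable}
A SOPS is stable if $\tau'(r)>0$ and unstable if $\tau'(r)<0$.
\end{proposition}

\begin{proof}
Put $\sigma=\tau'(r)\neq0$. By Proposition \ref{prop:Hyperbolic} the SOPS is either stable or unstable.
In each case we construct a $\sigma$-variation that changes its orientation, and apply Lemmas \ref{lem:Monotone} and \ref{lem:Value}.
Note that the Wronskians of $g$ are periodic and negative.

\emph{Suppose that the SOPS is unstable.}
A multiplier of modulus $\varrho>1$ has $J(\varrho)=1$.
So $\cH_1$ is spanned by $u$ and a solution $v$ with $v(t+T)=\lambda v(t)$, where $\lambda$ is real and $|\lambda|>1$.
By Theorem \ref{thm:MPS}, applied to the solutions $v+\eta u$, the Wronskians of $v$ never vanish. In particular $\lambda>1$.
Replacing $v$ by $-v$ if necessary, we may assume that $v$ has orientation $+1$.
The $\sigma$-variation $g+v$ then has orientation $-1$ for $t\ll0$ and $+1$ for $t\gg0$.
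As $\cV$ is nonincreasing, $-\sigma\ge\sigma$. Thus $\sigma<0$.

\emph{Suppose that the SOPS is stable.}
Let $a$ be admissible, and let $d$ be the $\sigma$-variation on $[a,\infty)$ with the initial data of $-g$. That is, $d_n=-g_n$ on $[a-\tau,a]$ and $d_i(a)=-g_i(a)$ for $1\le i\le n$. Then
\[
d_0(a)=-g_0(a)-2\sigma u_0(a).
\]
If $a$ is chosen close enough to a zero of $u_0$, it follows that $d$ has orientation $+1$ at $a$.
The difference $g-d$ solves the variational equation. By stability it approaches a constant multiple of $u$, and so its Wronskians tend to zero.
Hence $d$ has orientation $-1$ for large $t$.
This time we get $\sigma\ge-\sigma$. Thus $\sigma>0$.
\end{proof}

\section{The Global Branch of SOPS}
\label{sec:Hopf}

In this section we consider \eqref{eq:Standard}. Here $\delta=-1$, and the unrolled system is
\[
\dot X_j=-\mu_jX_j+H_j(X_{j-1}),\qquad \mu_{j+n}=\mu_j,\quad H_j(0)=0,\quad H_j'>0 .
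\]
We first express the lap number through the zeros of $X$ in place of those of $U$.

\begin{lemma}
\label{lem:Lags}
Every component of a cycle takes both signs. If $\ell_j:=|\{t\in[0,T]:X_jX_{j-1}<0\}|$, then
\begin{equation}
JT=2\tau+\ell_1+\dots+\ell_n .
\label{eq:Lags}
\end{equation}
\end{lemma}

\begin{proof}
Suppose $X_{j-1}\ge0$ everywhere. Then $\mu_j>0$, since otherwise $X_j$ would be monotone, and evaluation at a minimum gives $X_j\ge0$.
Repeating this contradicts $X_{j+n}=-X_j(\cdot+\tau)$. The case $X_{j-1}\le0$ is the same.
So each $X_j$ takes both signs, and by Theorem \ref{thm:Simple} it has two simple zeros per period.
Like $U$, the solution $X$ solves a chain \eqref{eq:Chain}, and by \eqref{eq:Count} it has no collisions.
For both solutions, therefore, $s_j=1$ exactly from each zero of entry $j-1$ to the next zero of entry $j$.

Let $t_j$ be a maximum point of $X_j$ and $z_j$ the next zero of $X_j$.
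At $t_j$ we have $U_{j-1}<0$ and $H_j(X_{j-1})=\mu_jX_j\ge0$. At $z_j$ we have $H_j(X_{j-1})=U_j<0$.
Hence
\[
t_{j-1}<t_j\le z_{j-1}<z_j
\]
for a maximum point $t_{j-1}$ of $X_{j-1}$ and the zero $z_{j-1}$ that follows it.
The interval $(z_{j-1},z_j)$ counts toward $\ell_j$, and $(t_{j-1},t_j)$ counts toward \eqref{eq:LapU}.
Their lengths differ by $(z_j-t_j)-(z_{j-1}-t_{j-1})$, and the same holds for minima.
Summed over both kinds of extrema and over $1\le j\le n$, these differences cancel, because $X_n$ and $-X_0$ are translates.
So \eqref{eq:Lags} follows from \eqref{eq:LapU}.
\end{proof}

Suppose for the moment that all $\mu_j$ are positive.
Evaluation at a maximum of $X_j$, where $U_{j-1}\ne0$, gives $\mu_j\max X_j<H_j(\max X_{j-1})$.
Going twice around the loop, we see that the amplitude of every cycle satisfies
\begin{equation}
r<\phi(\phi(r)).
\label{eq:Apriori}
\end{equation}
The next lemma shows that a branch can end only where this inequality fails.

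\begin{lemma}
\label{lem:Upper}
Suppose that the solutions on a branch of slow cycles stay uniformly bounded as $r\uparrow r_+$.
Then all $\mu_j$ are positive, $\tau(r)\to\infty$, and $\phi(\phi(r_+))\le r_+$.
\end{lemma}

\begin{proof}
Let $|X_j|\le B$. By Lemma \ref{lem:End}, $T(r)\to\infty$.
By Propositions \ref{prop:Nesting} and \ref{prop:Branch}, the phase curves of $x^r$ enclose those of $x^{r_0}$ whenever $r>r_0$.
So $X_j^r$ crosses each level in the range of $X_j^{r_0}$ faster than $X_j^{r_0}$ does.
This has the following consequence.
\begin{enumerate}
\item[($*$)] If a compact interval $I$ lies in the interior of the range of $X_j^{r_0}$, then the time per period during which $X_j^r\in I$ is bounded uniformly in $r>r_0$.
\end{enumerate}
In particular there is $\gamma>0$ such that, for each $j$, we have $|H_j(X_{j-1})|\ge\gamma$ except for a bounded time per period.

If $\mu_j=0$, then $\int_0^T|H_j(X_{j-1})|\,dt=\int_0^T|U_j|\,dt\le4B$. This bounds $T$, a contradiction. So all $\mu_j$ are positive.

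Where $X_jX_{j-1}<0$, the function $|X_j|$ decreases at a rate of at least $|H_j(X_{j-1})|$. Its total decrease per period is at most $2B$.
Hence the numbers $\ell_j$ are bounded, and \eqref{eq:Lags} gives $\tau(r)\to\infty$.

For the last claim, call a family of intervals \emph{long} if their lengths tend to infinity along a sequence $r\uparrow r_+$.
If $X_{j-1}\ge\epsilon$ on long intervals and $\epsilon'<H_j(\epsilon)/\mu_j$, then variation of constants shows that $X_j\ge\epsilon'$ on long intervals. The same holds with all inequalities reversed.
Since $T\to\infty$, either $x_n>0$ or $x_n<0$ on long intervals.
In the second case $(*)$ gives $x_n\le-\epsilon<0$ on long intervals, and one passage around the loop leads to the first case.
Now fix $0<\epsilon<r_+$. By $(*)$, $x_n\ge\epsilon$ on long intervals.
Two passages around the loop give $r_+\ge\phi(\phi(\epsilon))$, and we let $\epsilon\uparrow r_+$.
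\end{proof}

It remains to start the branch. Put $b=|h_1'(0)\cdots h_n'(0)|$. The characteristic equation at the origin is
\begin{equation}
\prod_{j=1}^n(\lambda+\mu_j)+be^{-\lambda\tau}=0 .
\label{eq:Char}
\end{equation}
If $b>\prod_j\mu_j$, which is the case under (W) and under (G), there is a unique $\omega>0$ with $\prod_j|\mu_j+i\omega|=b$. We then set
\[
\tau_H:=\frac1\omega\Big(\pi-\sum_{j=1}^n\arg(\mu_j+i\omega)\Big).
\]

\begin{lemma}
\label{lem:Hopf}
If $b>\prod_j\mu_j$, there is a branch of slow cycles with $r_-=0$ along which $x^r\to0$ and $\tau(r)\to\tau_H$ as $r\downarrow0$.
If $b\le\prod_j\mu_j$, or if $\tau<\tau_H$, then for $\tau\ge0$ all roots of \eqref{eq:Char} have negative real part.
\end{lemma}

\begin{proof}
Choose $k\in\Z$ with $\tau_H+2\pi k/\omega>0$.
At this delay the only imaginary roots are $\pm i\omega$. They are simple, and
\[
\operatorname{Re}\,(d\lambda/d\tau)^{-1}=\sum_j(\mu_j^2+\omega^2)^{-1}>0 .
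\]
The Hopf bifurcation theorem \cite[Chapter 11]{HVL} provides a continuous family of cycles that shrink to zero and are asymptotically sinusoidal with frequency $\omega$.
Along it $\ell_j\to2\arg(\mu_j+i\omega)/\omega$.
By \eqref{eq:Lags}, subtracting $k$ periods from the delay makes these cycles slow.

For the second claim, let $\lambda$ be a root with $\operatorname{Re}\lambda\ge0$ and $\operatorname{Im}\lambda\ge0$. Then $\prod_j|\lambda+\mu_j|\le b$.
If $b\le\prod_j\mu_j$, this forces $\lambda=0$, which is not a root.
Otherwise it forces $\operatorname{Im}\lambda\le\omega$. For $0\le\tau<\tau_H$ we then get
\[
0\le\sum_j\arg(\lambda+\mu_j)+\tau\operatorname{Im}\lambda<\pi,
\]
contrary to \eqref{eq:Char}.
\end{proof}

\section{Discussion}
\label{sec:Discussion}

We now assemble the results.

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Part (a) is Proposition \ref{prop:Nesting}, and part (b) is Proposition \ref{prop:Branch}.
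Part (c) consists of Propositions \ref{prop:Hyperbolic} and \ref{prop:Stable}.
The set of cycles is a separable manifold, so there are countably many branches.
By Sard's theorem, the critical values of their functions $\tau(r)$ form a null set. This gives (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Single}]
Let $x^r$, $0<r<r_+$, be the branch of Lemma \ref{lem:Hopf}. Suppose that some cycle $(y,\tau)$ is not a translate of any $x^r$.
As $r$ increases, the maximum and minimum of $x_i^r$ move continuously away from $0$.
By Proposition \ref{prop:Nesting} they never equal those of $y_i$, which lie on either side of $0$.
So the branch is bounded, and $r_+\le\max y_n$.
By Lemma \ref{lem:Upper}, condition (W) fails and $\phi(\phi(r_+))\le r_+$.
On the other hand, \eqref{eq:Apriori} holds for small $r>0$ and for $r=\max y_n$. This contradicts (G).

Thus $y$ is a translate of some $x^r$. The value of $r$ is its amplitude, and $\tau-\tau(r)\in T(r)\Z$ by Proposition \ref{prop:Nesting}.
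By Lemma \ref{lem:U}(iii), the cycle $(y,\tau)$ is slow only if $\tau=\tau(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Threshold}]
The hypotheses imply that all forward solutions are bounded, and that all cycles obey a common bound.
A cycle $(x,\tau_0)$ with $\tau_0\ge0$ has an odd lap number $J\ge1$. So $(x,\tau_0-\tfrac{J-1}{2}T)$ is slow, with delay at most $\tau_0$.
Follow its branch upward. The phase curves expand, and $\tau(r)\to\infty$ by Lemma \ref{lem:Upper}.
The first claim follows from the intermediate value theorem.

Let $\tau_*$ be the infimum of the positive delays at which there is a cycle. Then a SOPS exists for every $\tau>\tau_*$.
Now let $0<\tau<\tau_*$.
If $b>\prod_j\mu_j$, the branch of Lemma \ref{lem:Hopf} takes every delay above $\tau_H$, and hence $\tau<\tau_H$.
In either case Lemma \ref{lem:Hopf} shows that the origin is asymptotically stable. It is the only equilibrium, because $\phi$ is decreasing.
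By the Poincar\'e--Bendixson theorem \cite[Theorem 2.1]{MPS2}, the $\omega$-limit set of a bounded solution either is a nonconstant periodic orbit or contains an equilibrium.
There are no such orbits at this delay, so every solution converges to the origin.
\end{proof}

The principle behind \cite{Xie,JLM}, that stability of all SOPS implies uniqueness, now extends to these systems.

\begin{corollary}
Assume (W) or (G), and fix $\tau>0$. If every SOPS with delay $\tau$ is stable, then there is at most one, up to time translation.
\end{corollary}

\begin{proof}
Two stable SOPS correspond to amplitudes $r_1<r_2$ on the same branch, with $\tau(r_i)=\tau$ and $\tau'(r_i)>0$.
Between them there is an $r$ with $\tau(r)=\tau$ and $\tau'(r)\le0$. This SOPS is not stable.
\end{proof}

As a first example, consider Hutchinson's equation with a distributed delay,
\[
\dot N(t)=\alpha N(t)\Big(1-\int_0^\infty k(s)N(t-\tau-s)\,ds\Big),\qquad \alpha>0.
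\]
Here $k$ is the convolution of exponential densities with rates $\mu_1,\dots,\mu_{n-1}>0$, for instance a gamma density of integer order.
With $x_n=\log N$, its positive periodic solutions correspond to the periodic solutions of
\[
\dot x_1=-\mu_1x_1-\mu_1(e^{x_0}-1),\qquad \dot x_i=\mu_i(x_{i-1}-x_i)\quad(1<i<n),\qquad \dot x_n=\alpha x_{n-1}.
\]
Condition (W) holds. So for every $\alpha$ and every such kernel, all positive nonconstant periodic solutions, at all values of $\tau$, come from one Hopf branch.

In the Goodwin oscillator and the repressilator, the $h_i$ are linear functions or Hill functions with exponent greater than $1$.
Then $\phi\circ\phi$ has negative Schwarzian derivative, as observed in \cite{Enciso}, and so its derivative has no positive local minimum.
By the mean value theorem, (G) holds whenever the slope of $\phi$ at its fixed point is below $-1$.
Hill functions are defined only on a half-line, but all positive solutions enter a fixed compact subset of the open positive orthant.
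We may therefore extend the $h_i$ monotonically from a neighborhood of that set without increasing their ranges. The proof of Theorem \ref{thm:Single} uses (G) only at amplitudes inside this set.
So Theorems \ref{thm:Single} and \ref{thm:Threshold} apply. The former includes the periodic solutions of the ordinary differential equation at $\tau=0$.

The method has three limits.
First, it does not determine the sign of $\tau'(r)$, which depends on the shape of the nonlinearities.
In particular it does not prove uniqueness for the distributed Hutchinson equation, nor for scalar equations with negative Schwarzian derivative, which were considered in \cite{LizRost}.
Second, the parameter has to be the delay, since only then do the two solutions solve the same unrolled chain. For \eqref{eq:Wright} this is equivalent to varying the gain, but for longer loops it is not.
Third, we have not treated the bidirectional coupling that is allowed in \cite{MPS1,MPS2}.

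\begin{footnotesize}

\end{footnotesize}

\appendix

\section{Appendix: Measure-Theoretic Considerations}
\label{sec:Appendix}

Two kinds of families occur above: the differences $\tilde X_j(t+\eta)-X_j(t)$ of Proposition \ref{prop:Nesting}, and the affine families attached to variations.
We check that almost every $\eta$ is regular, and that the integrals of the zero counts are finite.

\medskip\noindent\emph{Regular parameters.}
Near a point where $D_j=\partial_tD_j=0$ and $\partial_\eta D_j\neq0$, the zero set of $D_j$ is the graph of a $C^1$ function $\eta(t)$, and the point is a critical point of that function.
By Sard's theorem and a countable covering, such points account for a null set of $\eta$.
It remains to consider points at which $\partial_\eta D_j$ vanishes too.

For the differences, these satisfy $\tilde U_j(t+\eta)=U_j(t)=0$, so there are countably many.
For the affine families, $t$ is one of the countably many zeros of $U_j$. There $\partial_tD_j$ is affine in $\eta$ with slope $\dot U_j(t)\ne0$, so it vanishes for one $\eta$ only.

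For a variation started at time $a$, the function $d_n$ may have a corner at $a$. Since $u_n(a)\neq0$, this corner is a zero of $D_n(\cdot,\eta)$ for one $\eta$ only.
Similarly, the endpoints of the time intervals we use are zeros for at most countably many $\eta$.
Each count on a compact interval is locally constant in $\eta$ on an open set of full measure, and is therefore measurable.

\medskip\noindent\emph{Finiteness.}
We use Banach's formula: for a continuous function $p$ on an interval, $\int_\R\#p^{-1}(\eta)\,d\eta$ equals the total variation of $p$.

For the differences, divide one period of $X_j$ and one period of $\tilde X_j$ into two intervals of strict monotonicity each.
On each of the four resulting rectangles, the set $\{\tilde X_j(\tilde s)=X_j(s)\}$ is empty or is the graph of a continuous monotone function $\tilde s(s)$.
The variation of $\eta=\tilde s(s)-s$ along it is at most $T+\tilde T$. Hence $\nu_j\le4(T+\tilde T)$.

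For a variation, consider a compact interval whose endpoints are not zeros of $u_n$.
The zeros of $u_n$ are simple, so for large $|\eta|$ the function $d_n/\eta+u_n$ has as many zeros as $u_n$.
For any $\eta$, a zero of $d_n+\eta u_n$ is either one of the finitely many zeros of $u_n$ or a solution of $\rho_n(t)=\eta$, where $\rho_n=-d_n/u_n$.
Because $f_i\in C^2$, both $\dot d_n$ and $\dot u_n$ are Lipschitz near each zero of $u_n$.
So at such a zero $\rho_n$ either has a pole or extends to a Lipschitz function.
Every truncation of $\rho_n$ at finite levels therefore has bounded variation between consecutive poles, and $N_n$ is locally integrable in $\eta$.

\end{document}
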